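\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Spin}{\mathit{Spin}}

\begin{document}
\title[The span of projective Stiefel manifolds]{The span of projective Stiefel manifolds\\ and the Sullivan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

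\begin{abstract}
We solve the vector field problem on the projective Stiefel manifolds $X_{n,n-m}=O(n)/(O(m)\times\Z/2)$ for each $m$ not divisible by $4$ and all $n$ outside a set of density zero. When $4$ divides $m$, the density of the excluded $n$ tends to zero as $m$ grows. The difference between dimension and span is the minimum of an explicit knapsack problem involving Krawtchouk polynomials. For most $n$ it is $2^{\Theta(\sqrt{m\log m})}$, far beyond what Stiefel-Whitney classes or $\gamma$-operations detect. The same formula gives the geometric dimension of the multiples of the Hopf bundle, and hence the immersion dimension. The upper bound for the span comes from Miller's solution of the Sullivan conjecture.
\end{abstract}

\maketitle

\section{Introduction, notation, and the main results}

The vector field problem asks for the largest number $\spn(M)$ of pointwise independent vector fields on a closed connected smooth manifold $M$; see the surveys \cite{KZ1}, \cite{San}. The geometric dimension $\gd(\alpha)$ of a virtual real bundle $\alpha$ is the least rank of a vector bundle in its stable class. The stable span of $M$ is $\spn^0(M)=\dim M-\gd(\tau_M)$, and it is at least $\spn(M)$. We write $\varepsilon$ for the trivial line bundle, $\nu$ for the $2$-adic valuation and $\Z_2$ for the $2$-adic integers. Logarithms are to base $2$.

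A point of the projective Stiefel manifold $X_{n,r}$ is an orthonormal $r$-frame in $\R^n$, taken up to a common sign. Throughout we put
\[ m=n-r\geq 1,\qquad D=\dim X_{n,r}=\binom n2-\binom m2 .\]
This manifold carries the Hopf line bundle $\xi=\xi_{n,r}$ and an $m$-plane bundle $\beta$, and (\cite{Lam}; see also \cite[(1.3), (2.1)]{BKZ})
\begin{equation}\label{tangent}
\beta\oplus r\varepsilon\approx n\xi,\qquad \tau_{X_{n,r}}\oplus\binom{r+1}2\varepsilon\approx nr\xi .
\end{equation}

The parallelizability of $X_{n,r}$ was studied by Antoniano, Gitler, Ucci and Zvengrowski \cite{AGUZ}. Korba\v s and Zvengrowski \cite{KZ2} used the projection to the real projective space $P^{n-1}=X_{n,1}$ to prove
\begin{equation}\label{old}
\spn(X_{n,r})\ \geq\ k_{n,r}:=D-\gd(nr\xi_{n,1})\ \geq\ D-n+1\qquad(r\geq3).
\end{equation}
Our starting point is the paper \cite{BKZ} of Byun, Korba\v s and Zvengrowski, which contains \eqref{old} as Theorem 2.1 and takes up the case $r=2$. Upper bounds have come from Stiefel-Whitney classes and $K$-theory, and they give the exact span in a number of infinite families (\cite{KZ3}, \cite{SZ2}). In general a wide gap remains when $r$ is close to $n$. We close it for fixed $m$ and most $n$.

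Define the Krawtchouk polynomials $K_j(s)$ and integer-valued polynomials $c_j(s)$ by
\begin{equation}\label{kraw}
\sum_jK_j(s)t^j=(1-t)^s(1+t)^{m-s},\qquad K_j(s)=\binom mj-2c_j(s).
\end{equation}
Thus $c_0=0$, $c_1=s$ and $c_2=s(m-s)$. Put
\begin{equation}\label{e}
e=e_m(n)=\min_{m<j\leq n}\Big(j-1+\nu\binom nj\Big).
\end{equation}

\begin{defn}\label{g}
For $k\in\Z$, let $g_m(n,k)$ be the minimum of $\sum_{0\leq j\leq m/2}(a_j+b_j)\binom mj$ over all nonnegative integers $a_j,b_j$ such that
\begin{equation}\label{knap}
\sum_{0\leq j\leq m/2}\Big(a_jc_j(n)+b_j\Big(\binom mj-c_j(n)\Big)\Big)\equiv k\pmod{2^e}.
\end{equation}
We write $g_m(n)=g_m(n,n(n-m))$.
\end{defn}

Using $b_0$ alone shows that $g_m(n,k)<2^e$, so this is a finite computation.

\begin{thmA}
For all positive integers $m$ and $E$ there is an $n_0$ such that, if $n\geq n_0$ and $e_m(n)\leq E$, then
\[ \spn(X_{n,n-m})=\binom n2-\binom m2-g_m(n), \]
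provided that at least one of the following holds:
\begin{itemize}
\item[(a)] $n$ is odd,
\item[(b)] $m$ is not divisible by $4$,
\item[(c)] $g_m(n)\leq 2^{m/2-1}$.
\end{itemize}
\end{thmA}

By \eqref{ebound} below, the $n$ with $e_m(n)>E$ have density at most $(m+1)2^{m-E}$. Since $E$ is arbitrary, the formula holds for all $n$ satisfying (a), (b) or (c), apart from a set of density zero. Theorem A is deduced from a result on all multiples of the Hopf bundle.

\begin{thmB}
For all positive integers $m$ and $E$ there is an $n_0$ such that the following holds for every $n\geq n_0$ with $e_m(n)\leq E$ and every $k\in\Z$. If $n$ is odd or $4\nmid m$, then
\[ \gd(k\xi_{n,n-m})=g_m(n,k). \]
Otherwise $\min\{g_m(n,k),2^{m/2-1}\}\leq\gd(k\xi_{n,n-m})\leq g_m(n,k)$.
\end{thmB}

\begin{example}
Let $m=7$ and $n\equiv12\pmod{128}$. Then $e=7$ and $n(n-7)\equiv60\pmod{128}$. The terms of \eqref{knap} which cost less than $35$ contribute $0$ or $1$ at cost $1$, then $12$ or $-5$ at cost $7$, and $68$ or $81$ at cost $21$. A sum of total cost at most $34$ therefore lies in $[-20,54]$ or in $[63,99]$. As $60=5\cdot12$, we get $g_7(n)=35$. Hence
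\[ \spn(X_{n,n-7})=D-35 \]
for all large $n\equiv12\pmod{128}$. The Stiefel-Whitney classes and Atiyah's $\gamma$-operations \cite{At} give only $\spn(X_{n,n-7})\leq D-4$.
\end{example}

This discrepancy grows quickly with $m$. On any multiple of $\xi-1$, the operation $\gamma^j$ vanishes for $j>e$. By \cite[Theorem 1.6]{GH}, the class $w_j$ vanishes once $j$ reaches the least $N>m$ with $\binom nN$ odd. For large $m$ and most $n$ one has $e\leq2m$ and $N\leq m^2$. The true answer exceeds every power of $m$.

\begin{thmC}
There are absolute constants $0<c<C$ such that the lower density of the set of $n$ with
\[ 2^{c\sqrt{m\log m}}\ \leq\ D-\spn(X_{n,n-m})=g_m(n)\ \leq\ 2^{C\sqrt{m\log m}} \]
tends to $1$ as $m\to\infty$.
\end{thmC}

In particular, condition (c) of Theorem A holds for most $n$ when $m$ is large.

It follows from \eqref{tangent} that $\Lambda^2\beta$ is a stable normal bundle of $X_{n,n-m}$. For $m\geq2$, Hirsch's theorem \cite{Hi} then gives an immersion in $\R^{\binom n2}$, as in \cite{Lam}. This immersion is usually best possible.

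\begin{corD}
Let $m\geq30$. The set of $n$ for which $X_{n,n-m}$ immerses in $\R^{\binom n2-1}$ has upper density at most $m^32^{-m/2}$.
\end{corD}

The vector fields in Theorem A are constructed from exterior powers of $\beta$. To show that there are no more, we let $n$ grow in a residue class. Bundles of rank $d$ on these manifolds produce a map to the $2$-completion of $BU(d)$ from a space fibred over a classifying space $BH$, with fibre the stable group $SO$. By McGibbon's extension \cite{McG} of Miller's theorem \cite{Mi}, this map descends to $BH$. By the theorem of Dwyer and Zabrodsky \cite{DZ}, it restricts to an actual representation of the diagonal subgroup of $H$. The multiplicities in that representation give a solution of \eqref{knap}.

Two limitations should be noted. The number $n_0$ comes from a compactness argument, and we give no bound for it. Also, we do not determine the span when (a), (b) and (c) all fail. For the stable span, Proposition \ref{alln} covers every $n$, with an error bounded in terms of $m$.

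In \S2 we construct the vector fields. In \S3 we prove the descent to $BH$, for an arbitrary compact Lie group $H$. Theorems A and B and Corollary D are proved in \S4, and Theorem C in \S5.

\section{Exterior powers and a destabilization lemma}

We first record that
\begin{equation}\label{ebound}
m\leq e_m(n)\leq m+\max_{0\leq s\leq m}\nu(n-s).
\end{equation}
Indeed, let the maximum be attained at $s$. For the other $i\in\{0,\dots,m\}$ we have $\nu(n-i)\leq\nu(s-i)$. Since $s!(m-s)!$ divides $(m+1)!$, this gives $\nu\binom n{m+1}\leq\nu(n-s)$.

The next lemma is a standard use of $\lambda$- and $\gamma$-operations (cf.\ \cite{At}, \cite{SZ1}).

\begin{lemma}\label{lambda}
Let $\xi$ be a line bundle and $\beta$ an $m$-plane bundle over a finite complex $S$, with $\beta$ stably isomorphic to $n\xi$ and $n>m$. Then in $KO(S)$ we have $2^e(\xi-1)=0$ and
\[ \Lambda^j\beta=\binom mj+c_j(n)(\xi-1),\qquad
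\xi\otimes\Lambda^j\beta=\binom mj+\Big(\binom mj-c_j(n)\Big)(\xi-1). \]
\end{lemma}

\begin{proof}
Since $\beta-m=n(\xi-1)$ and $\xi^2=1$, for $j>m$ we have
\[ 0=\gamma^j(\beta-m)=\binom nj(\xi-1)^j=(-2)^{j-1}\binom nj(\xi-1). \]
The coefficient for $j=n$ is $\pm2^{n-1}$, so the greatest common divisor of the coefficients is $2^e$. Next, $\lambda_t(\beta)=(1+t\xi)^n(1+t)^{m-n}$. The coefficient of $t^j$, computed in $\Z[\xi]/(\xi^2-1)$, takes the value $\binom mj$ at $\xi=1$ and the value $K_j(n)$ at $\xi=-1$. The two formulas follow.
\end{proof}

\begin{corollary}\label{upper}
For all $n>m$ and all $k$, we have $\gd(k\xi_{n,n-m})\leq g_m(n,k)<2^e$.
\end{corollary}

\begin{proof}
If \eqref{knap} holds, then $\bigoplus_j(a_j\varepsilon\oplus b_j\xi)\otimes\Lambda^j\beta$ is stably $k\xi$.
\end{proof}

To obtain vector fields we must pass from stable to actual isomorphisms. The obstruction used below is the one underlying the enumeration theorem of James and Thomas \cite{JT}. Cohomology has $\Z/2$ coefficients.

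\begin{lemma}\label{destab}
Let $M$ be a closed connected manifold of odd dimension $D\geq3$, and let $W\subset H^*(M)$ be the subring generated by its Stiefel-Whitney classes. Suppose that $W$ vanishes in degrees $\geq N$, and that each integer $D+1-a$ with $0\leq a<N$ exceeds $2q$ and is not a power of $2$. If $\alpha_0,\alpha_1$ are $q$-plane bundles stably isomorphic to $\tau_M$, then
\[ \alpha_0\oplus(D-q)\varepsilon\approx\alpha_1\oplus(D-q)\varepsilon . \]
\end{lemma}

\begin{proof}
A stable isomorphism between $\alpha_0$ and $\alpha_1$ gives a map
\[ (M\times I,M\times\partial I)\to(BO,BO(q)). \]
The group $H^*(BO,BO(q))$ is the ideal of $H^*(BO)$ generated by the $w_j$ with $j>q$. These classes pull back to classes
$\omega_j\in H^j(M\times I,M\times\partial I)\cong H^{j-1}(M)$.
The space $O/O(D)$ is $(D-1)$-connected with $\pi_D=\Z/2$. So the only obstruction to lifting our map to $BO(D)$ relative to the boundary is $\omega_{D+1}$.

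We show by downward induction on $a$ that $u\,\omega_{D+1-a}=0$ for all $u\in W$ of degree $a$, where $0\leq a\leq D-q$. This is clear for $a\geq N$. For $a<N$, write $D+1-a=p+i$, where $p$ is a power of $2$ and $0<i<p$. Then $p>q$. Since $\binom{p-1}i$ is odd, Wu's formula for $Sq^iw_p$ gives
\[ \omega_{p+i}=Sq^i\omega_p+\sum_{t<i}\binom{p-i+t-1}t w_{i-t}(M)\,\omega_{p+t}. \]
After multiplication by $u$, each term of the sum vanishes by induction. Moreover $u\,Sq^i\omega_p=u'\omega_p$ in $H^D(M)$, where $u'$ is the component of degree $a+i$ of $v\cdot Sq^{-1}(u)$ and $v$ is the total Wu class of $M$. As $u'\in W$, this term also vanishes by induction. The case $a=0$ proves the lemma.
\end{proof}

\begin{proposition}\label{stable}
Fix $m$ and $E$. For all large $n$ with $e_m(n)\leq E$,
\[ \spn(X_{n,n-m})=D-\gd(n(n-m)\xi). \]
\end{proposition}

\begin{proof}
By \eqref{tangent} the right side is the stable span. By \eqref{old} the tangent bundle is $\alpha_0\oplus(D-q)\varepsilon$, with $\alpha_0$ of rank $q=n-1$. In particular the Euler characteristic vanishes. If $D$ is even, this implies that span and stable span agree \cite[Theorem 20.1]{Ko}.

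Let $D$ be odd. Choose a bundle of least rank in the stable tangent class. Its rank is below $2^E\leq q$, and we add trivial summands to obtain $\alpha_1$ of rank $q$. It suffices to check the hypotheses of Lemma \ref{destab} with $N=2^E$.

The ring $W$ consists of polynomials in $x=w_1(\xi)$. Lemma \ref{lambda} gives $(1+x)^N=1$, that is, $x^N=0$. For large $n$ we have $D+1-N>2q$. Finally, $D+1-a=2^b$ is equivalent to
\[ (2n-1)^2-2^{b+3}=(2m-1)^2+8a-8 . \]
For a fixed nonzero integer $h$, the equation $y^2-2^i=h$ has only finitely many solutions (see \cite{Be}). Hence this does not occur for $0\leq a<N$ and $n$ large.
\end{proof}

The same constructions describe the stable span when $e_m(n)$ is unbounded. This result is not needed later.

\begin{proposition}\label{alln}
Fix $m\geq2$. For all $n>m$,
\[ \spn^0(X_{n,n-m})=D-\max_{0<s<m}2^{\nu(n-s)}+O_m(1). \]
\end{proposition}

\begin{proof}
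Put $k=n(n-m)$. Choose $s\in\{0,\dots,m\}$ with $a=\nu(n-s)$ maximal, so that $e\leq a+m$. By Corollary \ref{upper} we may assume $2^a>m^2+m2^m$.

If $s=0$, then $k\xi$ is stably $t\beta$, where $0\leq t<2^m$ and $t\equiv n-m\pmod{2^m}$. If $s=m$, it is stably $t(\xi\otimes\beta)$, where $0\leq t<2^m$ and $t\equiv-n\pmod{2^m}$. In these two cases both $\gd(k\xi)$ and the maximum in the statement are $O_m(1)$.

Let $0<s<m$ and put $j=2^a-s(m-s)$. Then $k\equiv j\pmod{2^a}$, so there is a $t$ with $0\leq t<2^m$ and $j+t(n-s)\equiv k\pmod{2^{a+m}}$. Thus $k\xi$ is stably $t\beta\oplus(j-ts)\xi$, which has rank $2^a+O_m(1)$. On the other hand, $2^a$ is the least $N>m$ with $\binom nN$ odd. Hence $w_j(k\xi)=w_1(\xi)^j\neq0$ by \cite[Theorem 1.6]{GH}.
\end{proof}

\section{The Sullivan conjecture and bundles of small rank}

Let $B_d$ be the $2$-completion of $BU(d)$, and let $K(-;\Z_2)$ be $2$-adic complex $K$-theory. A map $f:S\to B_d$ has a class $[f]\in K(S;\Z_2)$ of rank $d$, and a complex conjugate $\bar f$. We use four known results.

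\begin{itemize}
\item[(F1)] (McGibbon \cite{McG}, extending Miller \cite{Mi}.) Let $F$ be a connected infinite loop space with torsion fundamental group. The space of based maps from $F$ to the profinite completion of a finite nilpotent complex is weakly contractible.
\item[(F2)] (Zabrodsky's lemma; see \cite[\S3]{Dw}.) Let $F\to Y\to S$ be a fibration of connected spaces, and let $Z$ be a connected space. Suppose that the space of based maps $F\to\Omega Z$ is weakly contractible. Then $[S,Z]\to[Y,Z]$ is injective, and its image consists of the classes which are null on $F$.
\item[(F3)] (Dwyer and Zabrodsky \cite{DZ}.) If $\Gamma$ is a finite $2$-group, every map $B\Gamma\to B_d$ is induced, up to homotopy, by a homomorphism $\Gamma\to U(d)$.
\item[(F4)] (Sullivan \cite[\S3]{Su}.) Let $Z$ be the $2$-completion of a simply connected complex of finite type. For finite complexes $S$, the set $[S,Z]$ has a compact Hausdorff topology, natural in $S$ and $Z$. If $Y$ has finite skeleta $Y^{(t)}$, then $[Y,Z]=\varprojlim[Y^{(t)},Z]$.
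\end{itemize}

The space $\Omega B_d$ is a factor of the profinite completion of $U(d)$. So by (F1), we may apply (F2) with $Z=B_d$ whenever $F$ is one of $SO$, $\Spin$ and $\Omega\Spin$, where $SO$ and $\Spin$ are the stable groups.

\begin{lemma}\label{null}
A map $SO\to B_d$ whose mod $2$ Chern classes of positive degree vanish is null-homotopic.
\end{lemma}

\begin{proof}
Applying (F2) to the path fibration over $\Spin$ shows that every map $\Spin\to B_d$ is null. Applying it to $\Spin\to SO\to B\Z/2$ then shows that our map factors through $B\Z/2$. By (F3) it is pulled back from a representation of $\Z/2$. Suppose that this contains the sign representation exactly $j$ times. Then the $j$-th mod $2$ Chern class is $y^{2j}$, where $y$ generates $H^1(SO)$. As $H^*(SO)$ is a polynomial ring, $j=0$.
\end{proof}

\begin{theorem}\label{descent}
Let $H$ be a compact Lie group, let $\pi:Y\to BH$ be the homotopy fibre of a map $BH\to BSO$, and let $\alpha$ be a virtual real bundle of rank $0$ over $BH$. Suppose that $\pi^*\alpha$ has geometric dimension at most $d$ on every finite subcomplex of $Y$. Then there is a map $f:BH\to B_d$ such that $\bar f\simeq f$ and
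\[ \pi^*[f]=d+\pi^*(\alpha\otimes\mathbb C)\quad\text{in }K(Y;\Z_2). \]
\end{theorem}

\begin{proof}
The fibre of $\pi$ is $SO$, so we may take $Y$ to be a connected complex with finite skeleta. Let $\Sigma_t\subset[Y^{(t)},B_d]$ consist of the classes $h$ such that $\bar h\simeq h$ and $[h]$ is the restriction of $d+\pi^*(\alpha\otimes\mathbb C)$. This set is closed by (F4). It is nonempty, since it contains the complexification of a real $d$-plane bundle representing $\pi^*\alpha$ on $Y^{(t)}$.

An inverse limit of nonempty compact Hausdorff spaces is nonempty. By (F4), applied to $B_d$ and to the completion of $BU$, we obtain $h:Y\to B_d$ with $\bar h\simeq h$ and $[h]=d+\pi^*(\alpha\otimes\mathbb C)$.

The mod $2$ Chern classes of $h$ come from $BH$, so they vanish on the fibre $SO$. By Lemma \ref{null}, $h$ is null on the fibre. Now (F2) gives $f$ with $f\pi\simeq h$. Since $\bar f\pi\simeq f\pi$, the injectivity in (F2) gives $\bar f\simeq f$.
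\end{proof}

\section{The calculation of the geometric dimension}

Fix $n>m$, and write $X=X_{n,n-m}$ and $e=e_m(n)$. We use the same symbol for a real bundle and its complexification.

The order of $\xi-1$ in $K(X)$ was determined by Antoniano, Gitler, Ucci and Zvengrowski and by Barufatti and Hacon (\cite{AGUZ}, \cite{Ba}, \cite{BH}; see also \cite{SZ1}). Put $p=\lfloor n/2\rfloor$ and $l=\lfloor m/2\rfloor$. The order is $2^a$, where $a$ is the least of the numbers
\[ \Big\lfloor\frac{n-1}2\Big\rfloor,\qquad 2i-1+\nu\binom pi\ \ (l<i\leq p),\qquad
2l+\nu\binom pl\ \ (\text{only if $nr$ is odd}). \]
The numbers after the first are the terms $j=2i$ and $j=m+1$ of \eqref{e}. Every other term of \eqref{e} has $j$ odd. It is at least the term $j-1$ if $n$ is odd, and at least the term $j+1$ if $n$ is even. Thus $a=\min\{\lfloor(n-1)/2\rfloor,e\}$, and
\begin{equation}\label{order}
\xi-1\text{ has order exactly }2^e\text{ in }K(X)\text{ when }n>2e.
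\end{equation}

Consider the group
\[ H=\{(\eta,g)\in O(1)\times O(m):\ \det g=\eta^n\}. \]
It is isomorphic to $O(m)$ for $n$ odd and equals $O(1)\times SO(m)$ for $n$ even. We denote its two defining representations by $\xi$ and $\beta$, and put $\lambda^j=\Lambda^j\beta$. Let $\pi:Y\to BH$ be the homotopy fibre of the map $BH\to BSO$ which classifies the orientable virtual bundle $n(\xi-1)-(\beta-m)$.

\begin{lemma}\label{maps}
{\rm(i)} There is a map $X\to Y$ which pulls $\xi$ and $\beta$ back to the bundles of the same names.

{\rm(ii)} Let $S\subset Y$ be a finite subcomplex. If $n'\equiv n\pmod{2^e}$ and $n'>\max\{m,\dim S\}$, there is a map $S\to X_{n',n'-m}$ which pulls the Hopf bundle back to $\xi$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{tangent}. For (ii), Lemma \ref{lambda} shows that $\beta$ is stably isomorphic to $n'\xi$ over $S$. As $n'>\dim S$, we get $n'\xi\approx\beta\oplus(n'-m)\varepsilon$. So $\xi\otimes\R^{n'}$ has $n'-m$ orthonormal sections. At each point they give a frame in $\R^{n'}$ up to a common sign, and this defines the map.
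\end{proof}

By the Atiyah-Segal theorem \cite{AS}, $\hat R=K(BH;\Z_2)$ is the completion of the Noetherian ring $R(H)$ at the ideal generated by $2$ and the augmentation ideal. It is a compact ring, flat over $R(H)$. Let $R'\subset R(H)$ be the subring generated by $\xi$ and the $\lambda^j$, and let $\hat R'$ be its closure in $\hat R$.

Let $A\subset H$ be the elementary abelian $2$-group of pairs $(\eta,g)$ with $g$ diagonal. Restriction to $A$ and pullback along $X\to Y\to BH$ give a continuous ring homomorphism
\[ \Phi:\hat R\longrightarrow(R(A)\otimes\Z_2)\times(K(X)\otimes\Z_2). \]
Let $\mathcal B$ be the set of the representations $\lambda^j$ and $\xi\lambda^j$ with $0\leq j\leq m/2$. If $n$ is odd and $m$ is even, then $\xi\lambda^{m/2}=\lambda^{m/2}$, and we list this representation only once.

\begin{lemma}\label{linear}
For every $\rho\in\hat R'$ there is a $\Z_2$-linear combination $\rho_0$ of the members of $\mathcal B$ with $\Phi(\rho_0)=\Phi(\rho)$. If $\rho$ restricts to an actual representation of $A$, the coefficients of $\rho_0$ are nonnegative integers.
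\end{lemma}

\begin{proof}
Put $p_i(s)=(-2)^i\binom si$. The $\Z$-span of $p_0,p_1,\dots$ is a ring, because $\binom si\binom sj$ is an integer combination of the $\binom sh$ with $h\leq i+j$. From \eqref{kraw} we have
\begin{equation}\label{triangular}
\sum_jK_j(s)t^j=\sum_ip_i(s)\,t^i(1+t)^{m-i}.
\end{equation}
Hence $K_0,\dots,K_m$ and $p_0,\dots,p_m$ have the same $\Z$-span. For $i,j\leq m$ we can therefore write
\[ K_iK_j=\sum_{h=0}^mN_hK_h+Q, \]
where the $N_h$ are integers and $Q$ is an integer combination of the $p_h$ with $h>m$. Then $Q$ vanishes at $0,1,\dots,m$, and $Q(n)\equiv0\pmod{2^{e+1}}$ by \eqref{e}.

Consider $\theta=\lambda^i\lambda^j-\sum_hN_h\lambda^h$. If $g$ is diagonal with $s$ entries $-1$, the character of $\lambda^j$ at $(\eta,g)$ is $K_j(s)$. So $\theta$ restricts to zero on $A$. By Lemma \ref{lambda}, its image in $K(X)$ is $-\frac12Q(n)(\xi-1)=0$. Thus $\Phi(\theta)=0$. Together with the identities $\xi^2=1$ and $\lambda^{m-j}=\xi^n\lambda^j$ of $R(H)$, this shows that $\Phi(R')$ is the $\Z$-span of $\Phi(\mathcal B)$. The $\Z_2$-span is compact, so it contains $\Phi(\hat R')$.

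The characters of $A$ are $\xi^i\prod_{h\in J}x_h$, where $x_h$ is the $h$-th diagonal entry and $J\subset\{1,\dots,m\}$. Apart from all squares being trivial, the only relation is $x_1\cdots x_m=\xi^n$. Hence distinct members of $\mathcal B$ have no common constituent on $A$, and the constituents of each member have multiplicity $1$ or $2$. If $\rho$ restricts to an actual representation, then twice each coefficient of $\rho_0$ is a nonnegative integer. The coefficient lies in $\Z_2$, so it is itself a nonnegative integer.
\end{proof}

\begin{lemma}\label{closure}
Let $f:BH\to B_d$ satisfy $\bar f\simeq f$. If $n$ is even and $4\mid m$, assume that $d<2^{m/2-1}$. Then $[f]\in\hat R'$.
\end{lemma}

\begin{proof}
The rings $R(O(m))$ and $R(SO(2l+1))$ are generated by exterior powers (\cite{Min}, \cite[Chapter VI]{BtD}). So $R'=R(H)$ unless $n$ and $m=2l$ are both even, which we now assume.

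Then $\lambda^l=\lambda_++\lambda_-$ and $R(H)=R'+R'\lambda_+$ \cite[Chapter VI]{BtD}. By compactness, $\hat R=\hat R'+\hat R'\lambda_+$. Let $\iota$ be the involution induced by conjugation with a reflection in $O(m)$. It fixes $\hat R'$ and interchanges $\lambda_+$ and $\lambda_-$. Since $R(SO(m))$ is a domain, $\lambda_+-\lambda_-$ is not a zero divisor in $R(H)$. By flatness it is not one in $\hat R$. Therefore $\hat R'$ is the fixed ring of $\iota$, and we must show that $\iota[f]=[f]$.

If $l$ is odd, complex conjugation fixes $R'$ and interchanges $\lambda_+$ and $\lambda_-$. It then coincides with $\iota$, and we are done.

Let $l$ be even, so that $d<2^{l-1}$. Let $\Gamma_i=O(1)\times(\Z/2^i)^l\subset O(1)\times SO(2)^l$. By (F3), $[f]$ restricts to a $d$-dimensional representation of $\Gamma_i$. Inner automorphisms act trivially on $\hat R$, so this representation is invariant under even numbers of sign changes in the coordinates $(u_1,\dots,u_l)\in(\Z/2^i)^l$ of its weights. A weight with $u_j\neq-u_j$ for all $j$ would have an orbit of size $2^{l-1}>d$. So every weight is fixed by a single sign change. It follows that the representation is invariant under all sign changes, and hence under $\iota$.

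Thus $\iota[f]-[f]$ vanishes on every $\Gamma_i$. But $\hat R$ embeds in the $2$-adic $K$-theory of $B(O(1)\times SO(2)^l)$, which is $\varprojlim R(\Gamma_i)\otimes\Z_2$. So $\iota[f]=[f]$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bound is Corollary \ref{upper}. Suppose that the lower bound fails for a sequence of pairs $(n_i,k_i)$, with $n_i\to\infty$ and $e_m(n_i)\leq E$. The geometric dimensions are less than $2^E$. Passing to a subsequence, we may assume that $n_i>2E$, that the residues of $n_i$ and $k_i$ modulo $2^E$ are constant, and that $\gd(k_i\xi_{n_i,n_i-m})=d$ is constant.

Put $(n,k)=(n_1,k_1)$, and form $X$, $H$ and $Y$ for this $n$. Our assumption says that $d<g_m(n,k)$, and also that $d<2^{m/2-1}$ if $n$ is even and $4\mid m$.

Let $S\subset Y$ be a finite subcomplex. By Lemma \ref{maps}(ii) it maps to $X_{n_i,n_i-m}$ for large $i$, compatibly with $\xi$. By Lemma \ref{lambda} we have $k_i(\xi-1)=k(\xi-1)$ in $KO(S)$. So $k\xi$ has geometric dimension at most $d$ on $S$. Theorem \ref{descent} now gives $f:BH\to B_d$ with $\bar f\simeq f$ and $\pi^*[f]=d+k(\xi-1)$. In particular, the image of $[f]$ in $K(X)\otimes\Z_2$ is $d+k(\xi-1)$.

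By Lemma \ref{closure}, $[f]\in\hat R'$. By (F3), it restricts to an actual representation of $A$ of dimension $d$. Lemma \ref{linear} gives nonnegative integers $a_j,b_j$ such that
\[ \Phi[f]=\Phi\Big(\sum_{0\leq j\leq m/2}(a_j+b_j\xi)\lambda^j\Big). \]
Comparing ranks gives $d=\sum(a_j+b_j)\binom mj$. Comparing the images in $K(X)\otimes\Z_2$, by means of Lemma \ref{lambda} and \eqref{order}, gives the congruence \eqref{knap}. Hence $g_m(n,k)\leq d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Proposition \ref{stable} with the case $k=n(n-m)$ of Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary D]
The stable normal bundle is $k\xi$ with $k=n(m-n)$, and an immersion in $\R^{\binom n2-1}$ gives $\gd(k\xi)<\binom m2\leq2^{m/2-1}$. Outside a set of $n$ of density zero, Theorem B then gives $g_m(n,k)<\binom m2$. A minimal solution of \eqref{knap} can only use $j=0,1$. Since $e\geq m$, we obtain
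\[ n^2-mn+xn+y\equiv0\pmod{2^m}, \]
where $x=a_1-b_1$ and $y=b_0+mb_1$ satisfy $|x|<m/2$ and $0\leq y<\binom m2$. There are at most $m^3/2$ such pairs $(x,y)$. For each pair, one of the two roots $z$ of the quadratic, in an algebraic closure of $\mathbb Q_2$, satisfies $\nu(n-z)\geq m/2$. This confines $n$ to at most two residue classes modulo $2^{\lceil m/2\rceil}$.
\end{proof}

\section{The typical size of the answer}

It remains to estimate $g_m(n)$. For a nonzero $F\in\Z[s]$, let $M(F)$ be its Mahler measure and $\|F\|$ the sum of the absolute values of its coefficients. Put
\[ t(F)=\deg F+\log M(F). \]
Then $t(F)\geq0$, $t(FG)=t(F)+t(G)$, and $M(F)\leq\|F\|\leq2^{t(F)}$. The next lemma is a crude estimate of the kind familiar from Mahler's problem in metric number theory (cf.\ \cite{Sp}). We prove it because we need uniformity in the degree.

\begin{lemma}\label{metric}
Let $T$ be a positive integer. For all $z\in\Z_2$ outside a set of Haar measure at most $2^{-T}$, every irreducible $F\in\Z[s]$ of positive degree satisfies
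\begin{equation}\label{good}
\nu(F(z))\leq20\,t(F)\deg F+T .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\deg F$ and $u=\lceil t(F)\rceil\leq2t(F)$. The resultant of $F$ and $F'$ is a nonzero integer in the ideal $(F,F')$ of $\Z[s]$. By Mahler's inequality \cite{Ma}, its absolute value is at most $\delta^\delta M(F)^{2\delta-1}\leq2^{2\delta u}$.

If \eqref{good} fails, then $\nu(F(z))>10\delta u+T$, and so $\nu(F'(z))\leq2\delta u$. By Hensel's lemma, $z$ is congruent modulo $2^{8\delta u+T}$ to a root of $F$ in $\Z_2$. There are at most $(2^{u+1}+1)^{\delta+1}\leq2^{6\delta u}$ polynomials with given $\delta$ and $u$. So the exceptional set has measure at most $2^{-T}\sum_{\delta,u\geq1}\delta\,4^{-\delta u}<2^{-T}$.
\end{proof}

From now on $m$ is large and $T=\lceil\sqrt m\,\rceil$. Call $n>m$ \emph{typical} if it is congruent modulo $2^{2m}$ to some $z$ for which \eqref{good} always holds. The typical $n$ have density at least $1-2^{-T}$. For such $n$, applying \eqref{good} to the polynomials $s-i$ with $0\leq i\leq m$ and using \eqref{ebound} gives
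\begin{equation}\label{etyp}
m\leq e_m(n)\leq2m .
\end{equation}

\begin{lemma}\label{low}
If $m$ is large and $n$ is typical, then $\log g_m(n)>\frac1{20}\sqrt{m\log m}$.
\end{lemma}

\begin{proof}
Put $h=\frac1{20}\sqrt{m\log m}$ and $\kappa=\lfloor3h/\log m\rfloor\geq2$. Suppose that $g_m(n)\leq2^h$, and let $(a_j,b_j)$ be a minimal solution of \eqref{knap} with $k=n(n-m)$. If $j\geq1$ and $a_j+b_j>0$, then $2^j\leq(m/j)^j\leq2^h$. This gives $j\leq h\leq m^{2/3}$, and then $j\leq\kappa$. Therefore
\[ F(s)=\kappa!\,\Big(s(m-s)+\sum_j\Big(a_jc_j(s)+b_j\Big(\binom mj-c_j(s)\Big)\Big)\Big) \]
lies in $\Z[s]$ and has degree at most $\kappa$. By \eqref{knap}, $2^m$ divides $F(n)$, and hence $F(z)$.

For integers $0\leq s\leq m$ we have $0\leq c_j(s)\leq\binom mj$. So $0\leq F(s)\leq\kappa!(m^2+2^h)$ for these $s$, and $F(1)>0$. Newton's interpolation formula gives $\|F\|\leq2^{\kappa+1}\kappa!(m^2+2^h)$, whence $t(F)\leq5h$. Factor $F$ into a constant and irreducible polynomials, and apply \eqref{good} to each of the latter. We obtain
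\[ m\leq\nu(F(z))\leq5h+100\kappa h+\kappa T\leq\tfrac34m+o(m), \]
which is false for large $m$.
\end{proof}

\begin{lemma}\label{high}
There is an absolute constant $C$ such that $g_m(n,k)\leq2^{C\sqrt{m\log m}}$ for all large $m$, all typical $n$ and all $k$.
\end{lemma}

\begin{proof}
We first find two coprime polynomials whose values at $n$ are divisible by $2^e$, using Gelfond's device of passing to an irreducible factor. Let $\mu\geq30$ be a constant, and put
\[ \kappa=\lceil\mu\sqrt{m/\log m}\,\rceil,\qquad h=\lceil\mu\sqrt{m\log m}\,\rceil. \]
There are $2^{h(\kappa+1)}$ polynomials of degree at most $\kappa$ with integer coefficients in $[0,2^h)$. Two of them take the same value at $z$ modulo $2^{h\kappa}$. Their difference $F\neq0$ satisfies $\nu(F(z))\geq h\kappa$ and $t(F)\leq2h$.

By \eqref{good}, the content of $F$ and its irreducible factors of degree at most $\kappa/200$ contribute at most
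\[ 2h+h\kappa/5+\kappa T\leq h\kappa/2 \]
to $\nu(F(z))$. There are fewer than $200$ other factors, counted with multiplicity. So one of them, say $G$, has
\[ \kappa/200<\deg G\leq\kappa,\qquad t(G)\leq2h,\qquad\nu(G(z))\geq h\kappa/400\geq2m . \]
Taking $\mu=30$ and $\mu=12000$ gives irreducible polynomials $G_1,G_2$ of different degrees $\delta_1,\delta_2$. They are coprime, and $2^e$ divides $G_1(n)$ and $G_2(n)$ by \eqref{etyp}.

Put $q=\delta_1+\delta_2-1=O(\sqrt{m/\log m})$, so that $q\leq m/2$. The $q+1$ polynomials $s^iG_1$ $(0\leq i<\delta_2)$ and $s^iG_2$ $(0\leq i<\delta_1)$ are linearly independent and have degree at most $q$. Each such polynomial $P$ is an integer combination of the $\binom si$ with $i\leq q$, with coefficients of absolute value at most $2^qq^q\|P\|$. Inverting \eqref{triangular} gives
\[ (-2)^{i-1}\binom si=\sum_{j=1}^i(-1)^{i-j}\binom{m-j}{i-j}c_j(s)\qquad(1\leq i\leq q). \]
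So $2^qP$ is an integer combination of $1,c_1,\dots,c_q$, with coefficients bounded in absolute value by an integer $B=2^{O(\sqrt{m\log m})}$.

We have thus found $q+1$ independent vectors, with entries bounded by $B$, in the kernel of the surjection
\[ \Z^{q+1}\to\Z/2^e,\qquad(x_0,\dots,x_q)\mapsto x_0+\sum_{j=1}^qx_jc_j(n). \]
Every residue therefore has a preimage with all $|x_j|\leq(q+1)B$. After a translation, every residue has a preimage with $0\leq x_j\leq2(q+1)B$. Take such a preimage of $k$, and put $b_0=x_0$ and $a_j=x_j$ for $1\leq j\leq q$ in \eqref{knap}, with all other unknowns zero. This gives
\[ g_m(n,k)\leq2(q+1)^2Bm^q=2^{O(\sqrt{m\log m})}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $m$ be large and $n$ typical. Lemmas \ref{low} and \ref{high} give the two bounds on $g_m(n)$, and the upper one implies condition (c) of Theorem A. By \eqref{etyp}, that theorem applies with $E=2m$. Hence $D-\spn(X_{n,n-m})=g_m(n)$ for all but finitely many typical $n$. These $n$ have density at least $1-2^{-\sqrt m}$.
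\end{proof}

\end{document}
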